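# A splitting proof of the Bao–Guan log-subharmonicity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao and Guan proved that the Bergman kernel of a bounded functional, taken with the weights $\varphi+\lambda\max\{\Psi+t,0\}$, is log-convex in $t$. They also proved a monotonicity property when the functional annihilates a module at a boundary point. We deduce both statements, in full generality, from one application of Hörmander's classical estimate. The estimate splits a holomorphic function into two pieces with controlled norms, and the rest is one-variable calculus.

## 1. The theorem

Let $U\subset\mathbb C^n$ be a pseudoconvex open set, not necessarily bounded or connected. Let $\varphi$ and $\Psi$ be plurisubharmonic (psh) on $U$, with $\Psi<0$, and fix $\lambda>0$. For $f\in\mathcal O(U)$ and $t\in\mathbb R$ put
$$
\|f\|_t^2=\int_U|f|^2e^{-\varphi-\lambda\max\{\Psi+t,\,0\}} .
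$$
Let $H=A^2(U,e^{-\varphi})$ be the space of holomorphic $f$ with $\|f\|_0<\infty$. For $p>0$ let $H_p=A^2(U,e^{-\varphi-p\Psi})\subset H$. Given a nonzero bounded linear functional $\xi$ on $H$, set
$$
K(t)=\sup_{f\in H\setminus\{0\}}\frac{|\xi f|^2}{\|f\|_t^2}.
$$

**Theorem.**

**(A)** *The function $\log K$ is convex on $\mathbb R$. Hence $\log K(\operatorname{Re}w)$ is subharmonic on $\mathbb C$.*

**(B)** *If $\xi$ vanishes on $H_p$, then the concave function $pt-\log K(t)$ is nondecreasing on $\mathbb R$.*

This contains both main theorems of Bao and Guan [1]. They start with a pseudoconvex domain $D\ni o$, a holomorphic function $F\not\equiv0$, and psh functions $\psi<0$ and $\varphi_0$ on $D$. They put $\Psi=\min\{\psi-2\log|F|,0\}$, with $\Psi=0$ on $\{F=0\}$.

The set $U=\{\Psi<0\}$ is a sublevel set of the psh function $\psi-2\log|F|$ on the pseudoconvex domain $D\setminus\{F=0\}$. So $U$ is pseudoconvex and $\Psi$ is psh on $U$. Their hypothesis $0<K(0)<\infty$ says that $\xi\ne0$. Thus (A), with $\varphi=\varphi_0$, gives [1, Theorem 1.1].

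In [1, Theorem 1.2], $\xi$ annihilates every $h\in H$ whose germ $h_o$ lies in a given module $J\supset I(\Psi+\varphi_0)_o$. The latter module consists of the germs for which $|h|^2e^{-\varphi_0-\Psi}$ is integrable on $\{\Psi<-t\}\cap V$, for some $t$ and some neighbourhood $V$ of $o$. Every $h\in H_1$ has such a germ, so $\xi$ vanishes on $H_1$. Thus (B), with $p=1$, gives [1, Theorem 1.2]. (In [1], "increasing" means nondecreasing.)

## 2. Earlier proofs, and what is new

Statement (A) belongs to the theory of variation of Bergman kernels developed by Maitani–Yamaguchi [14] and Berndtsson [3, 4]. The weights $\lambda\max\{\Psi+t,0\}$ and the use of dual norms come from Berndtsson–Lempert [5]. The known approaches are these.

1. **Curvature.** Berndtsson [4] computes the curvature of the bundle of Bergman spaces and bounds its second fundamental form by Hörmander's estimate. This gives (A) for smooth data on bounded domains, and the general case follows by approximation, as noted in [5]. The functional must be approximated too, since $\xi$ need not be bounded for a smaller domain or a smoothed weight. Nguyen and Wang [15] use this positivity to prove sharp strong openness.

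2. **Optimal extension.** Guan and Zhou [11] deduce log-subharmonicity from the optimal $L^2$ extension theorem [6, 11]. This is the method of [1], where it is supplemented by lemmas on extremal functions, weak convergence, semicontinuity and density of functionals. For (B), [1] invokes a second, twisted $\bar\partial$-estimate.

3. **Tensor powers.** Positivity also follows from non-sharp extension or $\bar\partial$-estimates on all fibre powers. See Deng–Wang–Zhang–Zhou [9], Hosono–Inayama [13] and Deng–Ning–Wang–Zhou [8].

4. **Converses of Hörmander's theorem.** One pushes Hörmander's estimate down from the total space and then proves that the resulting estimate forces positivity. This idea goes back to Berndtsson [2]. It was developed for direct images in [8], and for Prékopa's theorem by Deng–Zhang [10]. The converses of the sharp estimate in [8, 10] assume a $C^2$ or smooth metric and use a Bochner identity and a localization argument. To reach (A) one again needs approximation.

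The proof below borrows from the fourth approach the idea of applying Hörmander's estimate on the total space. Its cut-off construction is the classical one for the additive Cousin problem.

What is new, to my knowledge, is the use of an auxiliary weight with a single corner, the resulting splitting inequality (2), and the following two observations about $m=1/K$.

- With $a=b$, inequality (2) shows directly that the convolution $m*e^{-b|\cdot|}$ is log-concave. This gives (A).
- With $a=-p$, it shows that $e^{pt}$ times a one-sided exponential average of $m$ is nondecreasing. This gives (B).

The proof therefore needs no extension theorem, twisted estimate, curvature formula, tensor power or converse theorem. It uses no extremal function and never approximates $\xi$. It does use that the weight depends only on $\operatorname{Re}w$, as in [1]. I do not claim a new proof of Berndtsson's theorem for general families.

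### The one tool

We use the estimate of Hörmander [12], in Demailly's formulation [7], for a form with only a $d\bar w$ component. Write $(z,w)$ for the coordinates on $\Omega=U\times\mathbb C^*$.

**(H)** *Let $\Phi$ be psh on $\Omega$ and let $\sigma(w)$ be smooth and subharmonic on $\mathbb C^*$. Let $v\in C^\infty(\Omega)$ be holomorphic in $z$, and suppose $|v_{\bar w}|^2\le Q\,\sigma_{w\bar w}$ for a continuous function $Q\ge0$. Then there is $G\in\mathcal O(\Omega)$ with*
$$
\int_\Omega|v-G|^2e^{-\Phi-\sigma}\le\int_\Omega Q\,e^{-\Phi-\sigma},
$$
*provided the right side is finite.*

The standard passage from smooth weights to this statement is recalled in the Appendix.

## 3. The splitting inequality

Directly from the definition of the norms,
$$
e^{-\lambda\varepsilon}\|f\|_t^2\le\|f\|_{t+\varepsilon}^2\le\|f\|_t^2\le\|f\|_0^2
\qquad(t\in\mathbb R,\ \varepsilon\ge0).
\tag{1}
$$

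**Lemma.** *Let $s\in\mathbb R$, $b>0$ and $a>-b$. For every $f\in H$,*
$$
\inf_{g\in H}\left(\int_0^\infty\|f-g\|_{s+x}^2\,e^{-ax}\,dx+\int_0^\infty\|g\|_{s-x}^2\,e^{-bx}\,dx\right)\le\frac{\|f\|_s^2}{a+b}.
\tag{2}
$$

*Proof.* Fix $\varepsilon>0$ and a smooth nondecreasing function $\theta$ with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[\varepsilon,\infty)$. Define $\rho$ by $\rho(0)=0$ and $\rho'=(a+b)\theta-b$. Then
$$
\rho(x)=-bx\quad(x\le0),\qquad -bx\le\rho(x)\le ax\quad(x\ge0).
$$

Write $w=e^{x/2+iy}$, so that $x=\log|w|^2$ is harmonic on $\mathbb C^*$. Put
$$
v=\theta(x)f(z),\qquad \sigma=\rho(x)+x,\qquad \Phi=\varphi(z)+\lambda\max\{\Psi(z)+s+x,\,0\}.
$$
Then $\Phi$ is psh, and
$$
|v_{\bar w}|^2=\frac{\theta'(x)^2|f|^2}{|w|^2},\qquad \sigma_{w\bar w}=\frac{(a+b)\theta'(x)}{|w|^2}.
$$
So (H) applies with $Q=\theta'(x)|f|^2/(a+b)$. The area element in $w$ is $\frac12e^x\,dx\,dy$. We obtain $G\in\mathcal O(\Omega)$ with
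$$
\begin{aligned}
\int_{\mathbb R}\frac1{2\pi}\int_0^{2\pi}\big\|\theta(x)f-G(\cdot,e^{x/2+iy})\big\|_{s+x}^2\,dy\;e^{-\rho(x)}dx
&\le\frac1{a+b}\int_0^\varepsilon\theta'(x)\|f\|_{s+x}^2e^{-\rho(x)}dx\\
&\le\frac{e^{b\varepsilon}}{a+b}\|f\|_s^2 .
\end{aligned}
$$

The mean $g(z)=\frac1{2\pi}\int_0^{2\pi}G(z,e^{x/2+iy})\,dy$ is the constant Laurent coefficient of $G(z,\cdot)$. It is therefore holomorphic on $U$ and independent of $x$. The Cauchy–Schwarz inequality in $y$ gives
$$
\int_{\mathbb R}\|\theta(x)f-g\|_{s+x}^2\,e^{-\rho(x)}dx\le\frac{e^{b\varepsilon}}{a+b}\|f\|_s^2 .
$$

The part of this integral over $x<0$ is the second integral in (2). It is finite, so $g\in H$ by (1). The part over $x>\varepsilon$ is at least
$$
\int_\varepsilon^\infty\|f-g\|_{s+x}^2e^{-ax}dx\ \ge\ e^{-(a+\lambda)\varepsilon}\int_0^\infty\|f-g\|_{s+x}^2e^{-ax}dx,
$$
again by (1). Hence the infimum in (2) is at most $e^{(|a|+b+\lambda)\varepsilon}\|f\|_s^2/(a+b)$. Let $\varepsilon\to0$. $\square$

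## 4. Proof of the Theorem

Put
$$
m(t)=1/K(t)=\inf\{\|f\|_t^2: f\in H,\ \xi f=1\}.
$$
Then $\|h\|_t^2\ge|\xi h|^2\,m(t)$ for all $h\in H$. We have $0<m(0)<\infty$, so (1) shows that $m$ is positive, bounded and continuous. For $b>0$ define
$$
R(s)=\int_0^\infty m(s+x)e^{-bx}dx,\qquad L(s)=\int_0^\infty m(s-x)e^{-bx}dx .
$$
Both $bR$ and $bL$ tend to $m$ pointwise as $b\to\infty$. Writing $R=e^{bs}\int_s^\infty m(t)e^{-bt}dt$ and $L=e^{-bs}\int_{-\infty}^sm(t)e^{bt}dt$, we see that
$$
R'=bR-m,\qquad L'=m-bL. \tag{3}
$$

**Proof of (A).** Apply (2) with $a=b$ to any $f$ with $\xi f=1$. If $\zeta=\xi g$, the sum in (2) is at least
$$
|1-\zeta|^2R+|\zeta|^2L\ \ge\ \frac{RL}{R+L},
$$
where $R$ and $L$ are evaluated at $s$. Taking the infimum over $f$ gives
$$
\frac{RL}{R+L}\le\frac m{2b}. \tag{4}
$$
Let $N=R+L$. By (3), $N'=b(R-L)$ and $N''=b^2N-2bm$. Hence, by (4),
$$
NN''-(N')^2=4b^2RL-2bm(R+L)\le0 .
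$$
So $\log N$ is concave. Since $\frac b2N\to m$ as $b\to\infty$, the function $\log m=-\log K$ is concave. $\square$

**Proof of (B).** Apply (2) with $a=-p$ and $b>p$ to any $f$ with $\xi f=1$. Only those $g\in H$ for which the first integral is finite matter for the infimum. For such a $g$, put $h=f-g$. At each point of $U$,
$$
e^{-p(\Psi+s)}\le1+p\int_0^\infty\mathbf 1_{\{\Psi+s+x<0\}}\,e^{px}\,dx .
$$
Multiplying by $|h|^2e^{-\varphi}$ and integrating over $U$ gives
$$
e^{-ps}\int_U|h|^2e^{-\varphi-p\Psi}\le\|h\|_0^2+p\int_0^\infty\|h\|_{s+x}^2\,e^{px}dx<\infty .
$$
Thus $h\in H_p$, and so $\xi g=\xi f=1$. The second integral in (2) is therefore at least $L(s)$. Taking the infimum over $f$ gives $(b-p)L\le m$.

By (3), this says $L'+pL\ge0$. So $e^{ps}\,bL(s)$ is nondecreasing in $s$. Letting $b\to\infty$ shows that $e^{ps}m(s)$ is nondecreasing, which is (B). $\square$

## 5. The sublevel-set estimate

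The applications in [1], to the Jonsson–Mustață conjecture and to effective strong openness, use the main theorems only to bound integrals over sublevel sets from below. That bound follows at once.

**Corollary.** *For $f\in H$, $p>0$ and $t\ge0$,*
$$
\int_{\{\Psi<-t\}}|f|^2e^{-\varphi}\ \ge\ e^{-pt}\inf_{h\in H_p}\|f-h\|_0^2 .
$$

*Proof.* Let $d$ be the distance from $f$ to $H_p$ in $H$. We may assume $d>0$. By the Hahn–Banach theorem there is a functional $\xi$ of norm one that vanishes on $H_p$ and has $\xi f=d$. Then $m(0)=1$.

For $t'>t$ and every $\lambda>0$, (B) gives $\|f\|_{t'}^2\ge d^2m(t')\ge d^2e^{-pt'}$. As $\lambda\to\infty$, dominated convergence shows that the left side tends to the integral of $|f|^2e^{-\varphi}$ over $\{\Psi\le-t'\}$. This set is contained in $\{\Psi<-t\}$. Now let $t'\downarrow t$. $\square$

## Appendix: (H) from the smooth estimate

The smooth estimate is the following ([12]; [7, Théorème 4.1]). Let $\tau$ be smooth and strictly psh on a pseudoconvex open subset of $\mathbb C^{n+1}$, and let $\alpha$ be a smooth $\bar\partial$-closed $(0,1)$-form there. Then $\bar\partial u=\alpha$ has a solution with
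$$
\int|u|^2e^{-\tau}\le\int|\alpha|_\tau^2\,e^{-\tau}
$$
whenever the right side is finite. Here $|\alpha|_\tau$ is the norm defined by the inverse of the complex Hessian $(\tau_{j\bar k})$.

Exhaust $\Omega$ by increasing pseudoconvex open sets $\Omega_j\Subset\Omega$. By mollifying $\Phi$ and adding $(|z|^2+|w|^2)/j$, choose smooth strictly psh functions $\Phi_j$ near $\overline{\Omega_j}$ that decrease to $\Phi$.

For $\tau=\Phi_j+\sigma$ we have $i\partial\bar\partial\tau\ge\sigma_{w\bar w}\,i\,dw\wedge d\bar w$. So the form $\alpha=\bar\partial v=v_{\bar w}\,d\bar w$ satisfies $|\alpha|_\tau^2\le Q$. If $u_j$ is the corresponding solution on $\Omega_j$, then $G_j=v-u_j$ is holomorphic and
$$
\int_{\Omega_j}|v-G_j|^2e^{-\Phi_j-\sigma}\le\int_\Omega Q\,e^{-\Phi-\sigma}.
$$
The $\Phi_j$ are locally uniformly bounded above, so the $G_j$ are locally bounded in $L^2$. By Montel's theorem, a subsequence converges locally uniformly to some $G\in\mathcal O(\Omega)$. Fatou's lemma gives (H). $\square$
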